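\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\numberwithin{equation}{section}

\title[Sharp well-posedness and blow-up for the Blackstock equation]{Sharp global well-posedness and blow-up for the Blackstock equation in nonlinear acoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blackstock equation, critical spaces, energy decay, self-similar blow-up.}

\begin{document}
\begin{abstract}
We determine how small the data must be for the Dirichlet problem for the Blackstock equation to be globally solvable. Solutions are global and decay exponentially if a scaling-critical norm of the data is below a fixed multiple of the sound diffusivity. In three dimensions, for every nonzero parameter of nonlinearity $B/A$, smallness in $H^s\times H^{s-2}$ is sufficient if and only if $s>3/2$. For $|B/A|>2$, which includes water, we construct smooth data that blow up and show that the threshold is optimal up to a constant. For $B/A=-4$, blow-up occurs even from non-degenerate data.
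\end{abstract}
\maketitle

\section{Introduction}
This paper identifies the smallness condition under which the Blackstock equation
\begin{equation}\label{B}
\psi_{tt}-c^2(1+k\psi_t)\Delta\psi-b\Delta\psi_t=2\nabla\psi\cdot\nabla\psi_t
\end{equation}
has global solutions. Here $\psi$ is the velocity potential of a sound wave, $c$ is the speed of sound, $b$ is the sound diffusivity, and $c^2k=B/A$ is the parameter of nonlinearity. The model goes back to \cite{Bl} and is used for ultrasound of high intensity. In that application $b$ is small and amplitudes are large. It therefore matters in which norm the data must be small, and how the threshold depends on $b$.

Small-data theories for the related Kuznetsov and Westervelt equations were developed in \cite{MU,KL,MW}. For \eqref{B} on bounded domains, Fritz, Nikoli\'c, and Wohlmuth \cite{FNW} proved global existence and exponential decay for data small in $H^3\times H^2$ and for large $b$. Nikoli\'c and Said-Houari \cite{NS} reduced the assumption to smallness in $H^2\times H^1$, for any $b>0$. They asked for the minimal regularity of the data and suggested that large solutions may blow up. Boudjeriou and Winkler \cite{BW} recently required smallness only in $W^{1,r}\times W^{1,p}$, with $r\ge p>2d$, but their class of equations does not allow the term $\psi_t\Delta\psi$. When $B/A=2$, equation \eqref{B} is equivalent to a chemotaxis system. For that system, well-posedness and ill-posedness in critical Besov spaces on $\R^d$ were studied in \cite{Hao,NY}, and Levine and Sleeman \cite{LS} found explicit blowing-up solutions in one dimension.

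We prove the following.
\begin{enumerate}
\item For $d\le3$ and all $b,c,k$, the solution is global if a norm of the type $B^{3/2}_{2,1}\times B^{-1/2}_{2,1}$ of the data is at most $\eps_0b/(1+|B/A|)$, where $\eps_0$ depends only on the domain. The energies of \cite{FNW,NS} may be arbitrarily large, and they decay at every rate below that of the linear equation (Theorems \ref{Tglobal} and \ref{Tdecay}).
\item For $d=3$ and every $k\neq0$, this fails in $H^{3/2}\times H^{-1/2}$. Data with arbitrarily short lifespan are dense in that space (Theorem \ref{Tend} and Corollary \ref{Cor}).
\item For $d=3$ and $|B/A|>2$, there are smooth, compactly supported data of critical norm at most $Cb$ whose solutions become unbounded in finite time. For $B/A=-4$ they can be chosen with $1+k\psi_1>0$. Thus, for general $k\in\R$, smallness cannot be replaced by non-degeneracy (Theorem \ref{Tsmooth}).
\end{enumerate}

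Several tools come from other problems. The frequency-dependent norm in (1) follows Danchin \cite{Da}. In (2) we use a substitution known from chemotaxis \cite{FT}, together with nested perturbations spread over many scales, in the spirit of Bourgain and Li \cite{BL}. In (3) we localize a self-similar solution by adjusting finitely many unstable modes, a strategy used for instance in \cite{CRS,MRRS}.

Section \ref{S2} fixes the setting, and Section \ref{S3} treats the linear equation. Sections \ref{S4} and \ref{S5} contain the local and the global theory. Sections \ref{S6} and \ref{S7} prove the two blow-up results.

\section{Problem setting}\label{S2}
\subsection{The initial-boundary value problem}
Let $\Omega\subset\R^d$, $d\le3$, be a bounded $C^{2,1}$ domain. Let $b,c>0$, $k\in\R$, and $a=c^2k=B/A$. We consider
\begin{equation}\label{P}
\begin{cases}
\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=\N(\psi_t,\psi)&\text{in }\Omega\times(0,T),\\
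\psi=0&\text{on }\partial\Omega\times(0,T),\\
(\psi,\psi_t)=(\psi_0,\psi_1)&\text{at }t=0,
\end{cases}
\qquad \N(w,\psi)=aw\Delta\psi+2\nabla w\cdot\nabla\psi.
\end{equation}
The substitution
\begin{equation}\label{scale}
\psi(x,t)=b\,\tilde\psi(x/\rho,\,bt/\rho^2)
\end{equation}
replaces $(\Omega,b,c)$ by $(\Omega/\rho,1,c\rho/b)$ and preserves $a$ and $1+k\psi_t$. \emph{In Section \ref{S3} and in all proofs we therefore take $b=1$.} If $a\ne0$, the function $\phi=a\psi+c^2t$ then solves
\begin{equation}\label{phi}
\phi_{tt}-\Delta\phi_t=Q(\phi,\phi),\qquad Q(\varphi,\phi)=\varphi_t\Delta\phi+\theta\nabla\varphi_t\cdot\nabla\phi,\qquad\theta=2/a,
\end{equation}
and $\phi_t=c^2(1+k\psi_t)$.

\subsection{Notation}
We write $|\cdot|_p$ for the norm of $L^p$, and $\|\cdot\|_{L^pZ}$ for the norm of $L^p(0,T;Z)$. Let $\lambda_1$ be the first eigenvalue of the Dirichlet Laplacian, and let $P_j$, $j\in\mathbb Z$, be the spectral projection onto $[4^j,4^{j+1})$. Define the spaces $\HH^s$, $Y$, $X$ by the norms
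\[
|f|_{\HH^s}^2=\sum_j4^{js}|P_jf|_2^2,\qquad |f|_Y=\sum_j2^{3j/2}|P_jf|_2,\qquad |f|_X=\sum_j2^{-j/2}|P_jf|_2 .
\]
Thus $\HH^{-1}=H^{-1}$, $\HH^1=H^1_0$, and $\HH^2=H_0^1\cap H^2$. The spaces $Y$ and $X$ are the Besov spaces $B^{3/2}_{2,1}$ and $B^{-1/2}_{2,1}$ of the Dirichlet Laplacian. For $s>3/2$,
\begin{equation}\label{emb}
\HH^s\times\HH^{s-2}\hookrightarrow Y\times X\hookrightarrow\HH^{3/2}\times\HH^{-1/2}.
\end{equation}
Put $\W_T=C([0,T];X)\cap L^1(0,T;Y)$. A \emph{solution} on $[0,T]$ is a function $\psi=\psi_0+\int_0^tw$, with $\psi_0\in Y$, $w\in\W_T$, and $w(0)=\psi_1$, that satisfies the equation in $L^1(0,T;X)$. Data in $(H_0^1\cap H^3)\times\HH^2$ are called \emph{regular}.

\subsection{Theoretical preliminaries}
The Agmon and Gagliardo--Nirenberg inequalities give
\[
|f|_M:=|f|_\infty+|\nabla f|_3\le C|\nabla f|_2^{1/2}|\Delta f|_2^{1/2}\qquad\text{for }f\in\HH^2 .
\]
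Applying this to each $P_jf$, and interpolating in the dyadic sums, we obtain
\begin{equation}\label{int}
|f|_M\le C|f|_Y,\quad |f|_Y\le C|\nabla f|_2^{\frac12}|\Delta f|_2^{\frac12},\quad |f|_X\le C|f|_{H^{-1}}^{\frac12}|f|_2^{\frac12},\quad|\nabla f|_2\le C|f|_X^{\frac14}|f|_Y^{\frac34}.
\end{equation}
Since $|e^{t\Delta}P_jf|_2\le e^{-4^jt}|P_jf|_2$, Duhamel's formula gives
\begin{equation}\label{heat}
\|v\|_{\W_T}:=\|v\|_{L^\infty X}+\|v\|_{L^1Y}\le C_0\big(|v(0)|_X+\|v_t-\Delta v\|_{L^1X}\big).
\end{equation}

\begin{lemma}\label{Lprod}
With $C=C(\Omega)$ and $C_a=C(1+|a|)$,
\begin{gather}
|gf|_X\le C|g|_M|f|_X,\qquad|\nabla g\cdot\nabla f|_X\le C|\nabla g|_3|f|_Y,\label{prod}\\
|\N(w,\psi)|_{H^{-1}}\le C_a|w|_Y|\nabla\psi|_2,\qquad|\N(w,\psi)|_2\le C_a|w|_Y|\Delta\psi|_2,\label{N2}\\
2^{-j/2}|P_j\N(w,\psi)|_2\le C_a|w|_Y\sum_l2^{-|j-l|/2}\,2^{3l/2}|P_l\psi|_2 .\label{Nj}
\end{gather}
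In particular, $|\N(w,\psi)|_X\le C_a|w|_Y|\psi|_Y$.
\end{lemma}
\begin{proof}
As $H^1\hookrightarrow L^6$, multiplication by $g$ has norm at most $C|g|_M$ on $L^2$ and $H_0^1$, hence also on $H^{-1}$. Likewise, $\nabla g\cdot\nabla\Delta^{-1}$ has norm at most $C|\nabla g|_3$ on $L^2$ and $H^{-1}$. This proves \eqref{N2}. If an operator $S$ has norm at most $L$ on both $L^2$ and $H^{-1}$, then $|P_jSP_lf|_2\le CL\min\{1,2^{j-l}\}|P_lf|_2$. This gives \eqref{prod} and \eqref{Nj}.
\end{proof}

\section{Results for the linearized Blackstock equation}\label{S3}
For functions of $t\in(0,T)$, let
\[
\|h\|_*=\inf\big\{\|h_1\|_{L^1}+c^{-1}\|h_2\|_{L^2}:\ h=h_1+h_2\big\}.
\]
For $L^2$-valued functions, $\|\cdot\|_*$ is applied to the $L^2$ norm. Set
\[
\mathcal Y_T(\psi)=\sum_j2^{3j/2}\big(\|P_j\psi\|_{L^\infty L^2}+\|P_j\psi_t\|_*\big),\qquad
\mathcal R=\sum_j2^{3j/2}\Big(|P_j\psi_0|_2+\frac{|P_j\psi_1|_2}{c2^j+4^j}\Big).
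\]

\begin{proposition}\label{Plin}
Let $\psi_{tt}-c^2\Delta\psi-\Delta\psi_t=f$ with Dirichlet conditions. Then, with an absolute constant $C$,
\begin{equation}\label{unif}
\mathcal Y_T(\psi)\le C\mathcal R+C\sum_j2^{-j/2}\|P_jf\|_* .
\end{equation}
If $0<\omega<\min\{\lambda_1/2,c^2\}$ and $(Z_1,Z_0)$ is $(Y,X)$ or $(\HH^2,L^2)$, then
\begin{equation}\label{lindecay}
e^{\omega t}\big(|\psi(t)|_{Z_1}+|\psi_t(t)|_{Z_0}\big)\le C(\omega,c,\Omega)\Big(|\psi_0|_{Z_1}+|\psi_1|_{Z_0}+\int_0^te^{\omega\tau}|f|_{Z_0}\,d\tau\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $G''+\lambda G'+c^2\lambda G=0$, $G(0)=0$, $G'(0)=1$. On the eigenspace of $\lambda$,
\[
\psi=(G'+\lambda G)\psi_0+G\psi_1+G*f,\qquad\psi_t=-c^2\lambda G\psi_0+G'\psi_1+G'*f .
\]
Let $\Lambda=4^j\le\lambda<4\Lambda$. If $\Lambda\le8c^2$, differentiating $G'^2+c^2\lambda G^2+\eps\lambda GG'$ with a small absolute $\eps$ gives
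\[
|G'|+c\sqrt\Lambda\,|G|\le Ce^{-\delta\Lambda t}
\]
with absolute $C,\delta>0$. If $\Lambda>8c^2$, the characteristic roots lie in $[-2c^2,-c^2]$ and $[-\lambda,-\lambda/2]$ and differ by at least $\lambda/2$. Hence
\[
|G|\le2\Lambda^{-1}e^{-c^2t},\qquad|G'|\le2e^{-\lambda t/2}+4c^2\Lambda^{-1}e^{-c^2t}.
\]
In both cases the suprema of the kernels over $\lambda\in[\Lambda,4\Lambda)$ satisfy
\[
\|G\|_{L^\infty}+\|G'\|_*\le\frac C{c2^j+4^j},\quad\|G'+\lambda G\|_{L^\infty}+c^2\Lambda\|G\|_*\le C,\quad\|G'\|_{L^1}+c\|G\|_{L^2}\le\frac C\Lambda .
\]
Now \eqref{unif} follows from $\|G*h\|_{L^\infty}\le(\|G\|_{L^\infty}+c\|G\|_{L^2})\|h\|_*$ and $\|G'*h\|_*\le\|G'\|_{L^1}\|h\|_*$.

The roots always have real part at most $-\min\{\lambda/2,c^2\}$. Thus $\lambda|G|+|G'|\le Ce^{-\omega t}$ for $\lambda\ge\lambda_1$, by the bounds above for large $\lambda$ and by compactness otherwise. This gives \eqref{lindecay}.
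\end{proof}

The following stability lemma is used twice.

\begin{lemma}\label{Lstab}
Let $T_n\le T<\infty$, $v_n\in\W_{T_n}$, $|v_n(0)|_X\to0$, and $D_n(t)=\|v_n\|_{\W_t}$. Suppose there are $\delta,L>0$, $0\le g\in L^1(0,T)$, and $0\le\eps_n\to0$ such that, as long as $D_n\le\delta$,
\[
|(\partial_t-\Delta)v_n|_X\le\Big(\frac1{4C_0}+L(D_n+\eps_n)\Big)|v_n|_Y+L|\nabla v_n|_2+g\,(D_n+\eps_n).
\]
Then $D_n(T_n)\to0$.
\end{lemma}
\begin{proof}
By \eqref{int}, $L|\nabla v_n|_2\le(4C_0)^{-1}|v_n|_Y+CD_n$. Decrease $\delta$ so that $8C_0L\delta\le1$. For large $n$, and as long as $D_n\le\delta$, estimate \eqref{heat} gives
\[
\tfrac14D_n(t)\le C_0|v_n(0)|_X+C\int_0^t(1+g)(D_n+\eps_n)\,d\tau .
\]
The claim follows from Gronwall's inequality and the continuity of $D_n$.
\end{proof}

\section{Local well-posedness}\label{S4}
\begin{theorem}[Local well-posedness]\label{Tlocal}
For all $(\psi_0,\psi_1)\in Y\times X$, problem \eqref{P} has a unique solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}|\psi_t|_Y\,dt=\infty$. If $T<T^*$ and $(\psi^n_0,\psi^n_1)\to(\psi_0,\psi_1)$ in $Y\times X$, then $\psi^n$ exists on $[0,T]$ for large $n$, and $(\psi^n,\psi^n_t)\to(\psi,\psi_t)$ in $C([0,T];Y)\times\W_T$.
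\end{theorem}
\begin{proof}
Let $\psi$ range over a compact subset of $Y$. Split it into a uniformly small part and a part in the span of finitely many eigenfunctions, which belong to $W^{2,\infty}$. Then for every $\eta>0$,
\begin{equation}\label{split}
|\N(v,\psi)|_X\le\eta|v|_Y+C_\eta|\nabla v|_2 .
\end{equation}

\step{Existence.} Let $w^0=e^{t\Delta}\psi_1$. On the ball of radius $r$ about $w^0$ in $\W_T$, consider
\[
w\mapsto w^0+\int_0^te^{(t-\tau)\Delta}\big(c^2\Delta\psi+\N(w,\psi)\big)\,d\tau,\qquad\psi=\psi_0+\int_0^tw .
\]
We apply \eqref{split} to $\N(w,\psi_0)$ and use $\|\nabla w\|_{L^1L^2}\le CT^{1/4}\|w\|_{\W_T}$. By \eqref{heat} and Lemma \ref{Lprod}, the map has Lipschitz constant at most $C(T+\eta+C_\eta T^{1/4}+r+\|w^0\|_{L^1Y})$. Both $\|w^0\|_{L^1Y}$ and the displacement of $w^0$ tend to zero with $T$. Choosing first $\eta$ and $r$, and then $T$, gives a contraction of the ball.

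If $\psi_t\in L^1(0,T^*;Y)$ with $T^*<\infty$, then $\psi$ converges in $Y$ as $t\to T^*$. By \eqref{heat}, $\psi_t$ converges in $X$, so the solution extends.

\step{Uniqueness and continuous dependence.} Let $e_n=\psi^n-\psi$ and $v_n=\partial_te_n$. Then $|e_n|_Y\le D_n+|e_n(0)|_Y$ and
\[
(\partial_t-\Delta)v_n=c^2\Delta e_n+\N(\psi_t,e_n)+\N(v_n,\psi)+\N(v_n,e_n).
\]
By \eqref{split}, Lemma \ref{Lstab} applies with $g=C(1+|\psi_t|_Y)$ on any common intervals of existence in $[0,T]$. A constant sequence gives uniqueness. The continuation criterion gives the remaining claim.
\end{proof}

\begin{proposition}\label{Preg}
Let $T<T^*$. If $(\psi_0,\psi_1)\in\HH^2\times\HH^1$, then
\[
\psi\in C([0,T];\HH^2),\qquad\psi_t\in C([0,T];H_0^1)\cap L^2(0,T;H^2),\qquad\psi_{tt}\in L^2(0,T;L^2).
\]
If the data are regular, then also
\[
\psi\in C([0,T];H^3),\quad\psi_t\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad\psi_{tt}\in C([0,T];L^2)\cap L^2(0,T;H_0^1).
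\]
\end{proposition}
\begin{proof}
Write $w=\psi_t$ and $f=\N(w,\psi)$. By \eqref{int} and \eqref{N2},
\begin{equation}\label{f2}
|f|_2\le C|\nabla w|_2^{1/2}|\Delta w|_2^{1/2}|\Delta\psi|_2 .
\end{equation}

\step{Data in $\HH^2\times\HH^1$.} In $L^2L^2$, estimate \eqref{f2} gains a factor $T^{1/4}$. Maximal $L^2$ regularity of the heat equation and a contraction argument thus give a solution in the first class, on an interval that depends only on the norm of the data. It coincides with $\psi$. From \eqref{lindecay} and Gronwall's inequality,
\begin{equation}\label{g1}
e^{\omega t}\big(|\psi(t)|_{Z_1}+|w(t)|_{Z_0}\big)\le C\big(|\psi_0|_{Z_1}+|\psi_1|_{Z_0}\big)\exp\Big(C\int_0^t|w|_Y\,d\tau\Big).
\end{equation}
For $(Z_1,Z_0)=(Y,X)$ this holds for every solution. Testing with $-\Delta w$ gives, for any $\eps>0$,
\begin{equation}\label{g2}
\frac d{dt}|\nabla w|_2^2+(1-\eps)|\Delta w|_2^2\le C|\Delta\psi|_2^2+C_\eps|\Delta\psi|_2^4|\nabla w|_2^2 .
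\end{equation}
These bounds continue the regularity up to time $T$.

\step{Regular data.} From now on, constants may depend on $\sup(|\Delta\psi|_2+|\nabla w|_2)$. We have $f_t=\N(w_t,\psi)+\N(w,w)$, where
\[
|(\N(w_t,\psi),w_t)|\le C|\Delta\psi|_2|\nabla w_t|_2|w_t|_3,\qquad|\N(w,w)|_{H^{-1}}\le C|\Delta w|_2|\nabla w|_2 .
\]
Testing the differentiated equation with $w_t$ therefore yields
\begin{equation}\label{g3}
\frac d{dt}|w_t|_2^2+|\nabla w_t|_2^2\le C\big(|\Delta w|_2^2+|w_t|_2^2\big).
\end{equation}
To justify this, one first tests the equation for the difference quotients in time. Their initial values are bounded in $L^2$ because
\[
w(h)-\psi_1=\int_0^he^{(h-\tau)\Delta}(\Delta\psi_1+c^2\Delta\psi+f)\,d\tau
\]
and $f\in L^\infty L^2$. The last fact follows from $|f|_2\le C|w|_Y$, the bound $|e^{t\Delta}g|_Y\le Ct^{-3/4}|g|_2$, and the singular Gronwall inequality.

Next, the equation and \eqref{f2} give
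\begin{equation}\label{g4}
|\Delta w|_2\le C\big(|w_t|_2+|\Delta\psi|_2+|\nabla w|_2\big).
\end{equation}
Finally, $p=\Delta\psi$ solves the linear equation $p_t+c^2p=w_t-\N(w,\Delta^{-1}p)$. The operator $\N(w,\Delta^{-1}\cdot)$ has norm at most $C|\Delta w|_2$ on both $L^2$ and $H^1$. Hence $p\in C([0,T];H^1)$, $p_t\in L^2H^1$, and
\begin{equation}\label{g5}
|\psi(t)|_{H^3}\le Ce^{-c^2t}|\psi_0|_{H^3}+C\int_0^te^{-c^2(t-\tau)}\big(|\nabla w_t|_2+|\Delta w|_2|\psi|_{H^3}\big)\,d\tau .
\end{equation}
Continuity in time of $w_t$ and $\Delta w$ follows from $w_{tt}\in L^2H^{-1}$ and the equation.
\end{proof}

\section{Global well-posedness and energy decay}\label{S5}
For general $b$, the quantity $\mathcal R$ of Section \ref{S3} becomes
\[
\mathcal R=\frac1b\sum_j2^{3j/2}\Big(|P_j\psi_0|_2+\frac{|P_j\psi_1|_2}{c2^j+b4^j}\Big).
\]
For $d=3$ it is dimensionless and plays the role of a Reynolds number. Note that
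\begin{equation}\label{Rbound}
\mathcal R\le\frac{|\psi_0|_Y}b+\frac{|\psi_1|_X}{b^2}\qquad\text{and}\qquad\mathcal R\le\frac Cb\Big(|\psi_0|_{H^2}+\frac{|\psi_1|_{H^1}}c\Big).
\end{equation}

\begin{theorem}[Global well-posedness]\label{Tglobal}
There are $\eps_0,C>0$, depending only on $\Omega$, with the following property. Let $b,c>0$, $k\in\R$, and $(\psi_0,\psi_1)\in Y\times X$. If
\begin{equation}\label{small}
(1+|a|)\,\mathcal R\le\eps_0,
\end{equation}
then $T^*=\infty$ and $\sup_{t\ge0}|\psi(t)|_Y\le Cb\mathcal R$.
\end{theorem}
\begin{proof}
For $T<T^*$, the quantity $\mathcal Y_T=\mathcal Y_T(\psi)$ is finite and continuous in $T$, since its increments are bounded by $2\int|\psi_t|_Y$. Also $\mathcal Y_{0+}\le\mathcal R$ and $\||\psi_t|_Y\|_*\le\mathcal Y_T$. Estimates \eqref{Nj} and \eqref{unif} give
\[
\mathcal Y_T\le C_1\mathcal R+C_1(1+|a|)\mathcal Y_T^2,\qquad C_1=C_1(\Omega)\ge1 .
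\]
If $4C_1^2\eps_0<1$, continuity implies $\mathcal Y_T\le2C_1\mathcal R$ for all $T<T^*$. Consequently
\begin{equation}\label{sqrt}
\int_0^T|\psi_t|_Y\,dt\le2C_1\mathcal R\,(1+c\sqrt T),
\end{equation}
and Theorem \ref{Tlocal} gives $T^*=\infty$.
\end{proof}

We now turn to the energies
\[
E(t)=|\psi(t)|_{H^2}^2+|\psi_t(t)|_{H^1}^2,\qquad\mathcal E(t)=|\psi(t)|_{H^3}^2+|\psi_t(t)|_{H^2}^2+|\psi_{tt}(t)|_{L^2}^2 .
\]
Let $\omega_0=\min\{b\lambda_1/2,\,c^2/b\}$, so that $-\omega_0$ is the spectral bound of the linear equation.

\begin{theorem}[Energy decay]\label{Tdecay}
Assume \eqref{small} and let $0<\omega<\omega_0$. Then
\[
|\psi(t)|_Y+|\psi_t(t)|_X\le Ce^{-\omega t}\big(|\psi_0|_Y+|\psi_1|_X\big).
\]
For data in $\HH^2\times\HH^1$ we have $E(t)\le C'e^{-2\omega t}E(0)$, and for regular data $\mathcal E(t)\le C'e^{-2\omega t}\mathcal E(0)$. Here $C$ depends on $\Omega,b,c,k,\omega$, and $C'$ also on an upper bound for $E(0)$.
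\end{theorem}
\begin{proof}
Insert \eqref{sqrt} into \eqref{g1}. The factor $e^{C\sqrt t}$ costs an arbitrarily small part of the rate. This proves the first claim, and also $|\Delta\psi|_2^2\le CE(0)e^{-2\omega't}$ for any $\omega'\in(\omega,\omega_0)$.

Choose $\eps$ in \eqref{g2} with $(1-2\eps)\lambda_1\ge2\omega$, and multiply by $e^{2\omega t}$. Gronwall's inequality and the equation give
\[
\sup_te^{2\omega t}E(t)+\int_0^\infty e^{2\omega t}\big(|\Delta w|_2^2+|w_t|_2^2\big)\,dt\le C'E(0).
\]
Then \eqref{g3} and \eqref{g4} give
\[
\sup_te^{2\omega t}\big(|w_t|_2^2+|\Delta w|_2^2\big)+\int_0^\infty e^{2\omega t}|\nabla w_t|_2^2\,dt\le C'\mathcal E(0).
\]
Since $\omega<c^2$ and $\int_0^\infty|\Delta w|_2\,dt\le C'$, Gronwall's inequality in \eqref{g5} bounds $e^{\omega t}|\psi|_{H^3}$ by $C'\mathcal E(0)^{1/2}$.
\end{proof}

By \eqref{Rbound}, these two theorems contain the global existence and decay statements for \eqref{P} in \cite[Theorems 2 and 3]{FNW} and \cite{NS}.

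\section{Blow-up at the Sobolev endpoint}\label{S6}
For the rest of the paper, $d=3$.

\begin{theorem}[Blow-up near degenerate data]\label{Tend}
Let $k\ne0$, and let $(\psi_0,\psi_1)$ be regular data with $1+k\psi_1(x_0)<0$ at some $x_0\in\Omega$. For every $\delta>0$ there is $\tilde\psi_0\in Y$ with $|\tilde\psi_0-\psi_0|_{\HH^{3/2}}\le\delta$ such that the solution with data $(\tilde\psi_0,\psi_1)$ has $T^*\le\delta$.
\end{theorem}
\begin{proof}
We may assume that the solution with data $(\psi_0,\psi_1)$ exists on $[0,T]$, where $T=\delta$. For a regular solution, put $z=e^\phi$ and $w=z_t$. Equation \eqref{phi} becomes
\begin{equation}\label{zeq}
w_t-\Delta w=\mathcal G(z,w):=(\theta-2)\frac{\nabla z\cdot\nabla w}z-(\theta-1)\frac{w|\nabla z|^2}{z^2}+\frac{w^2}z .
\end{equation}
No second derivative of $z$ occurs. We will show that a suitable narrow dip in $z$ keeps its depth while the surrounding solution decreases, and then use such dips to drive $z$ to zero.

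\step{The perturbation.} Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For large $N$, let
\[
\chi^i(x)=\chi(2^i(x-x_0)),\qquad h_N=\frac1N\sum_{i=N+1}^{2N}\chi^i .
\]
Since $|\nabla\chi^i|_2\le C2^{-i/2}$ and $|\Delta\chi^i|_2\le C2^{i/2}$, we have $2^{3j/2}|P_j\chi^i|_2\le C2^{-|i-j|/2}$. The gradients $\nabla\chi^i$ have essentially disjoint supports. Therefore
\begin{equation}\label{hN}
|h_N|_Y\le C,\qquad|h_N|_{\HH^{3/2}}\le CN^{-1/2},\qquad|\nabla h_N|_3\le CN^{-2/3}.
\end{equation}

Given a regular solution on $[0,T]$, define
\[
\gamma=z(x_0,0),\qquad m=\min_{[0,T]}z(x_0,\cdot),\qquad1-e^{-\eps}=\frac m{2\gamma},
\]
so that $0<\eps\le m/\gamma$. Let $(z_N,w_N)$ belong to the regular data $(\psi_0-\eps h_N/a,\psi_1)$. Then $z_N(\cdot,0)=z(\cdot,0)-d_N$, where $d_N=z(\cdot,0)(1-e^{-\eps h_N})$.

Each $\chi^l$ with $l<i$ equals one on the support of $\chi^i$. Telescoping thus gives
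\[
1-e^{-\eps h_N}=\sum_{i=N+1}^{2N}c_i\big(1-e^{-\eps\chi^i/N}\big),\qquad0<c_i\le1 .
\]
Since $z(\cdot,0)\in H^3$, the proof of \eqref{hN} shows that $|d_N|_Y\le C$ and $|\nabla d_N|_3\to0$. Moreover, $d_N\le m/2+o(1)$ and its support shrinks to $x_0$. So $z-d_N$ is bounded below on $\Omega\times[0,T]$ by a positive constant, for all large $N$.

\step{The dip persists.} Suppose that $z_N$ exists on $[0,T]$ for all large $N$. We claim that
\begin{equation}\label{persist}
z_N-(z-d_N)\to0\quad\text{uniformly on }\Omega\times[0,T].
\end{equation}
Let $v=w_N-w$, $e=z_N-z=-d_N+\int_0^tv$, and $D_N(t)=\|v\|_{\W_t}$. Both $v$ and $e$ vanish on $\partial\Omega$, and $v(0)=-\phi_t(0)d_N\to0$ in $L^2$. As long as $D_N$ is below a small constant,
\[
|1/z_N|_M+|e|_Y\le C,\qquad|\nabla e|_3\le CD_N+o(1).
\]
The differences of the three terms in $\mathcal G$ are, up to constant factors,
\begin{gather*}
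\frac{\nabla e\cdot\nabla v+\nabla e\cdot\nabla w+\nabla z\cdot\nabla v}{z_N}-\frac{e\,\nabla z\cdot\nabla w}{zz_N},\\
\frac{(w+v)(|\nabla e|^2+2\nabla e\cdot\nabla z)+v|\nabla z|^2}{z_N^2}+w|\nabla z|^2\Big(\frac1{z_N^2}-\frac1{z^2}\Big),\qquad\frac{v^2+2wv}{z_N}-\frac{ew^2}{zz_N}.
\end{gather*}
By Proposition \ref{Preg}, $\nabla z$ and $w$ are bounded and $\nabla w\in L^\infty L^6$. We estimate the terms containing $\nabla e\cdot\nabla v$, $|\nabla e|^2$, and $v^2$ by \eqref{prod}, and all others in $L^2\hookrightarrow X$. This gives
\[
|(\partial_t-\Delta)v|_X\le C\big(|\nabla e|_3+|v|_X\big)|v|_Y+C|\nabla v|_2+C|\nabla e|_3 .
\]
Lemma \ref{Lstab} yields $D_N(T)\to0$, and \eqref{persist} follows. In particular, the new values of $\gamma$ and $m$ are $\gamma-m/2$ and $m/2+o(1)$.

\step{Iteration.} For the original solution, $z_t(x_0,0)<0$, so $\gamma_0>m_0$. We repeat the construction, choosing $N$ at step $n$ so large that the datum changes by at most $2^{-n-1}\delta$ in $\HH^{3/2}$. If at some step there are arbitrarily large $N$ for which the solution does not exist on $[0,T]$, we are done. Otherwise we can also arrange that
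\[
m_{n+1}\le\tfrac34m_n,\qquad\gamma_n-m_n\ge\tfrac12(\gamma_0-m_0).
\]
Then $\sum\eps_n\le\sum m_n/\gamma_n<\infty$. By \eqref{hN}, the data converge in $Y$ to some $\tilde\psi_0$. If the solution with data $(\tilde\psi_0,\psi_1)$ existed on $[0,T]$, Theorem \ref{Tlocal} would make the solutions of the sequence uniformly bounded. This contradicts $m_n\to0$.
\end{proof}

\begin{corollary}\label{Cor}
Let $k\neq0$. All data in $Y\times X$ that are sufficiently small in $\HH^s\times\HH^{s-2}$ have global solutions if and only if $s>3/2$. For each $\delta>0$, the data with $T^*\le\delta$ are dense in $\HH^{3/2}\times\HH^{-1/2}$.
\end{corollary}
\begin{proof}
Sufficiency follows from \eqref{emb}, \eqref{Rbound}, and Theorem \ref{Tglobal}. Any regular data can be made to satisfy $1+k\psi_1(x_0)<0$ by adding a fixed multiple of $\chi^i$ to $\psi_1$, and $|\chi^i|_2\to0$. Theorem \ref{Tend} then gives density, and hence necessity.
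\end{proof}

\section{Blow-up of smooth solutions}\label{S7}
\begin{theorem}[Blow-up from smooth data]\label{Tsmooth}
Let $|a|>2$ and $x_0\in\Omega$. There are $C,\rho_0>0$ and $\kappa\ne0$, depending only on $\Omega,x_0,a$, with the following property. For all $b,c>0$ and $0<\rho\le\rho_0\min\{1,b/c\}$, there exist $\psi_0,\psi_1\in C_c^\infty(B_{2\rho}(x_0))$ such that
\[
\mathcal R\le C,\qquad b^{-1}|\psi_0|_{\HH^s}+b^{-2}|\psi_1|_{\HH^{s-2}}\le C\rho^{3/2-s}\quad(1\le s\le2),
\]
and the solution satisfies $T^*\le\rho^2/b$ and
\[
\psi(x_0,t)=-\frac{b\kappa}a\log(T^*-t)+O(1)\qquad\text{as }t\to T^* .
\]
For $a=-4$ the same holds with data that also satisfy $1+k\psi_1>0$ on $\overline\Omega$.
\end{theorem}

For $|a|>2$, the largest admissible bound on $\mathcal R$ in Theorem \ref{Tglobal} therefore lies between two positive constants that do not depend on $b$ or $c$.

\subsection{Self-similar solutions}
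A \emph{profile} is a pair of a number $\kappa\ne0$ and a smooth radial function $\Phi$ on $\R^3$ such that
\[
\bar\phi(x,t)=-\kappa\log(T-t)+\Phi(y),\qquad y=x/\sqrt{T-t},
\]
solves \eqref{phi}, and $U=\kappa+\frac12y\cdot\nabla\Phi$ satisfies $|\nabla^jU|\le C_j\langle y\rangle^{-2-j}$ for all $j\ge0$. Then $\bar\phi_t=U(y)/(T-t)$, $\Phi=-2\kappa\log\langle y\rangle+O(1)$, and $|\nabla^j\Phi|\le C_j\langle y\rangle^{-j}$ for $j\ge1$. Hence all spatial derivatives of $\bar\phi$, $\bar\phi_t$, and $\bar\phi_{tt}$ are bounded on $1\le|x|\le4$, uniformly for $0<T-t\le1$.

\begin{proposition}\label{Pprof}
A profile exists whenever $|a|>2$. For $a=-4$ there is a profile with $U>0$.
\end{proposition}
\begin{proof}
\textbf{An explicit profile.} Insert $\bar\phi=\alpha\log\Theta$, $\Theta=|x|^2+\gamma(T-t)$, into \eqref{phi}. The terms in $|x|^2\Theta^{-3}$ cancel if $\alpha(1+\theta)=2$, and those in $\Theta^{-2}$ cancel if $\gamma=6(\alpha-1)$. For $|a|>2$ we have $\alpha=2a/(a+2)>1$, so $\gamma>0$. This is a profile, with $U=-\alpha\gamma/(|y|^2+\gamma)$.

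\step{The equation for $a=-4$.} Now $\theta=-\frac12$. Write $s=|y|^2/4$, $U=2W(s)$, and $\kappa=2K$. Since $\Phi_s=(U-\kappa)/s$, equation \eqref{phi} reduces to
\begin{equation}\label{ode}
sW''+(\tfrac32+K+W-s)W'-W+\frac{W(W-K)}s=0,\qquad W(0)=K .
\end{equation}
With $R=1+sW'/W$ and $\mu=\frac12-2K$, this reads
\begin{equation}\label{sys}
sW'=(R-1)W,\qquad sR'=R(s+\tfrac32-K-W-R)-\mu .
\end{equation}
Let $0\le K\le\frac14$. At $s=0$ and $(W,R)=(K,1)$, the right-hand sides vanish, and their Jacobian has eigenvalues $-\frac12$ and $-2K$. Neither is a positive integer. By the Briot--Bouquet theorem there is a unique analytic solution near $s=0$, and it depends analytically on $K$.

Let $K>0$. As long as $R>0$, we have $R<s+\frac32$, the solution continues, and $sW$ is positive and increasing. Let $\mathcal A$ be the set of $K\in(0,\frac14]$ for which $R$ has a zero. We have $\frac14\notin\mathcal A$, because $R=0$ is invariant when $\mu=0$. For $\mu>0$ zeros are transversal. So $\mathcal A$ is open, and the first zero depends continuously on $K\in\mathcal A$.

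\step{Small $K$ belong to $\mathcal A$.} Suppose that $R>0$ everywhere. By \eqref{ode},
\[
F=sW'+(\tfrac12+K-s)W+\tfrac12W^2\qquad\text{satisfies}\qquad F'=-W(W-K)/s .
\]
Fix a large $s_1\ge200$. As $K\to0$, the quotient $W/K$ stays bounded on $[0,s_1]$, and $F/K\to\frac12$ there. Thus $W(s_1)<s_1$ and $F(s_1)>0$ for small $K$.

As long as $W\le\frac32s$ and $W'\ge W/8$ on $[s_1,s]$, we have $F\ge-\frac32\int_{s_1}^sW\ge-12W$. Hence $sW'\ge(s/4-13)W>sW/8$. So $W$ grows exponentially until $W(s_2)=\frac32s_2$ at some $s_2>s_1$.

Since $sW$ increases, $W\ge1.2\,s$ on $[s_2,1.1\,s_2]$. For $K\le\frac18$ we get $R'\le-R/6-1/(4s)$ on this interval. Therefore
\[
R(1.1\,s_2)\le(s_2+\tfrac32)e^{-s_2/60}-\frac{1-e^{-s_2/60}}{s_2}<0
\]
if $s_1$ is large enough. This is a contradiction.

It follows that $K_*=\sup\{K\le\frac14:(0,K)\subset\mathcal A\}$ is positive, and $K_*\notin\mathcal A$. We show that $K_*$ gives a profile.

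\step{A trapping region.} Use $r=2\sqrt s$ as the variable, and set $p=RW/s$ and $\zeta=(W-s+\frac34)/\sqrt s$. Then
\begin{equation}\label{osc}
\dot\zeta=p-2-\frac{3\zeta}r+\frac3{r^2},\qquad\dot p=-\zeta p+\frac\mu r(p-2)-\frac{4\mu\zeta}{r^2}+\frac{6\mu}{r^3}.
\end{equation}
Let $L=\frac12\zeta^2+p-2-2\log\frac p2-\zeta(p-2)/r$. For $|\zeta|,|p-2|\le\frac12$ and large $r$, it is comparable to $\zeta^2+(p-2)^2$, and
\[
\dot L=-\frac1r\Big[(3-p)\zeta^2+\Big(1-\frac\mu p\Big)(p-2)^2\Big]+O(r^{-2})\le-\frac{\zeta^2+(p-2)^2}{2r}+\frac C{r^2}.
\]
So there are $\delta,r_0>0$, independent of $K$, with the following property: if $\zeta^2+(p-2)^2<\delta^2$ at some $r\ge r_0$, then $p>0$ from there on. This condition is open in $K$. Hence, for $K\in(0,K_*]$,
\begin{equation}\label{notrap}
\zeta^2+(p-2)^2\ge\delta^2\quad\text{for all $r\ge r_0$ up to the first zero of $R$, if there is one.}
\end{equation}
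After increasing $r_0$, it follows from \eqref{osc} that all zeros of $\zeta$ in this range are simple.

\step{The solution for $K_*$ stops oscillating.} Fix $r_1\ge r_0$ with $\zeta(r_1)\ne0$ for $K=K_*$. For $K$ slightly below $K_*$, count the zeros of $\zeta$ with $\dot\zeta>0$ between $r_1$ and the first zero of $R$. None lies at an endpoint, since $\dot\zeta<0$ when $\zeta=p=0$. The count is therefore locally constant in $K$, and hence constant. By continuous dependence, $\zeta$ has only finitely many zeros for $K=K_*$. From now on $K=K_*$.

We claim that $|\zeta|+p\to\infty$. Otherwise a sequence of translates converges to a solution of $\dot\zeta=p-2$, $\dot p=-\zeta p$ with $p\ge0$. By \eqref{notrap} it is not the equilibrium $(0,2)$. Every other orbit is either a closed level curve of $\frac12\zeta^2+p-2\log p$ around $(0,2)$, or the line $p=0$. On all of them $\zeta$ changes sign, which would produce infinitely many zeros.

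Consequently, for every $L_0$, we have $\dot\zeta\ge1$ whenever $|\zeta|\le L_0$ and $r$ is large. If $\zeta$ were eventually positive, it would eventually exceed $1$. Then \eqref{osc} would give $p\to0$ and $\dot\zeta\le-1$, which is impossible. So $\zeta$ is eventually negative, and therefore $\zeta\to-\infty$.

\step{Decay.} For large $r$ we now have $W<s$ and
\[
\dot p=\Big(-\zeta+\frac\mu r\Big)p-\frac{2\mu W}{rs}\ge p-\frac1r .
\]
If $p>2/r$ at some large $r$, then $p\to\infty$ and $\dot\zeta\to\infty$, a contradiction. Hence $P:=(sW)'=sp\le\sqrt s$ for large $s$, and $W=O(\sqrt s)$.

We use the following elementary fact. If $h\ge0$ grows at most polynomially and $h'\ge h/2-g$ on a half-line, then $h(s)\le2\sup_{[s,\infty)}g$. By \eqref{sys},
\[
sP'=(s+\tfrac12-K-W)P-\mu W,
\]
so $P(s)\le\sup_{s'\ge s}W(s')/s'$ for large $s$. We obtain in turn $P=O(s^{-1/2})$, $W=O(s^{-1/2})$, and $P=O(s^{-3/2})$. Thus $sW$ has a positive finite limit, $P=O(s^{-2})$, and $R=P/W=O(s^{-1})$.

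Suppose that $R^{(i)}=O(s^{-1-i})$ for $i<j$. The first equation in \eqref{sys} gives $W^{(i)}=O(s^{-1-i})$ for $i\le j$. The second shows that $R^{(j)}$ is bounded and that
\[
R^{(j+1)}=(1+O(s^{-1}))R^{(j)}+O(s^{-1-j}).
\]
The fact above, applied to $|R^{(j)}|$, gives $R^{(j)}=O(s^{-1-j})$. By induction, $U=2W>0$ has the required decay.
\end{proof}

\subsection{Linearization at a profile}
Fix a profile and consider on $\R^3\times(0,T)$ the equation
\begin{equation}\label{linprof}
\bar{\mathcal L}\varphi:=\varphi_{tt}-\Delta\varphi_t-Q(\varphi,\bar\phi)-Q(\bar\phi,\varphi)=f .
\end{equation}
With $\ell=\sqrt{T-t}$, $y=x/\ell$, and $\tau=\log(T/\ell^2)$, write $\varphi=\hat\varphi(y,\tau)$, $\varphi_t=\ell^{-2}w(y,\tau)$, and $f=\ell^{-4}\hat f(y,\tau)$.

\begin{proposition}\label{Pinv}
There are $m\in\mathbb N$, $\nu\in(0,\frac15)$, and a finite-dimensional space $\mathcal F\subset C_c^\infty(\R^3)^2$, all independent of $T$, with the following property. If $e^{\nu\tau}\hat f\in L^2(0,\infty;H^m)$, then \eqref{linprof} has a solution, depending linearly on $f$, with $(\hat\varphi,w)(0)\in\mathcal F$ and
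\[
|(\hat\varphi,w)(0)|_{\mathcal F}+\sup_{\tau\ge0}e^{\nu\tau}\big(|\nabla^2\hat\varphi|_{H^m}+|w|_{H^{m+1}}\big)+\|e^{\nu\tau}w\|_{L^2H^{m+2}}\le C\|e^{\nu\tau}\hat f\|_{L^2H^m}.
\]
\end{proposition}
\begin{proof}
Let $q=\Delta\hat\varphi-w$ and $\mathcal D=1+\frac12y\cdot\nabla$. Equation \eqref{linprof} becomes
\begin{gather*}
q_\tau+\mathcal Dq=-\mathcal V-\hat f,\qquad w_\tau+\mathcal Dw-\Delta w=\mathcal V+\hat f,\\
\mathcal V=U(q+w)+w\Delta\Phi+\theta\nabla\Phi\cdot\nabla w+\theta\nabla U\cdot\nabla\Delta^{-1}(q+w).
\end{gather*}
Let $U_0=|U|_\infty$ and fix an integer $m\ge2U_0+U_0^2$. For $Z=(q,w)$ in $\mathcal H=H^m\times H^{m+1}$, use the Hilbert norm
\[
\|Z\|^2=|q|_2^2+|\nabla^mq|_2^2+|w|_2^2+|\nabla^{m+1}w|_2^2 .
\]
The map $\nabla\Delta^{-1}$ sends $H^m$ to $W^{m,6}$, and all derivatives of $U$ lie in $L^3$. Thus $\mathcal V$ is bounded from $\mathcal H$ to $H^m$. In the original variables the system is a heat equation coupled to an ordinary differential equation, so it is well posed in $\mathcal H$. Let $S(\tau)$ be the solution semigroup for $\hat f=0$.

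\step{Energy estimate.} By Rellich's theorem and the decay of the coefficients, the maps $Z\mapsto\mathcal V$ and $Z\mapsto\nabla^m\mathcal V-U\nabla^mq$ are compact from $H^m\times H^{m+2}$ to $L^2$. By Ehrling's lemma, their values are bounded by
\[
\eps\big(\|Z\|+|\nabla^{m+2}w|_2\big)+C_\eps|\langle y\rangle^{-1}Z|_2 .
\]
Also $(\nabla^j\mathcal Dg,\nabla^jg)=(\frac14+\frac j2)|\nabla^jg|_2^2$. In the energy identity for $\|Z\|^2$, the only remaining terms are therefore bounded by
\[
U_0|\nabla^mq|_2^2+U_0|\nabla^mq|_2|\nabla^{m+2}w|_2\le\frac m2|\nabla^mq|_2^2+\frac12|\nabla^{m+2}w|_2^2 .
\]
For small $\eps$ we conclude that
\begin{equation}\label{LY}
\frac12\frac d{d\tau}\|Z\|^2+\frac15\|Z\|^2+\frac14|\nabla^{m+2}w|_2^2\le C|\langle y\rangle^{-1}Z|_2^2+C|\hat f|_{H^m}^2 .
\end{equation}

\step{Spectral splitting.} If $Z_n\rightharpoonup0$ in $\mathcal H$, then $|\langle y\rangle^{-1}S(\tau)Z_n|_2\to0$ boundedly for $\tau\in[0,1]$. By \eqref{LY}, $\limsup\|S(1)Z_n\|\le e^{-1/5}\limsup\|Z_n\|$. So the essential norm of $S=S(1)$ is at most $e^{-1/5}$, and its spectrum outside the disc of that radius consists of isolated eigenvalues of finite multiplicity.

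Choose $\nu\in(0,\frac15)$ such that the circle of radius $e^{-\nu}$ misses the spectrum. Let $\mathcal H=\mathcal H_s\oplus\mathcal H_u$ be the corresponding splitting, with $\dim\mathcal H_u<\infty$, and let $\Pi$ project onto $\mathcal H_u$. The pairs $(\Delta\hat\varphi-w,w)$ with $\hat\varphi,w\in C_c^\infty$ are dense in $\mathcal H$. Hence they contain a complement of $\mathcal H_s$, which defines $\mathcal F$.

\step{Choice of the initial value.} Duhamel's formula gives $Z(n+1)=SZ(n)+F_n$, with $\|F_n\|\le C\|\hat f\|_{L^2(n,n+1;H^m)}$. Take the unique $Z(0)$ in the complement with
\[
\Pi Z(0)=-\sum_{n\ge0}(S|_{\mathcal H_u})^{-n-1}\Pi F_n .
\]
Young's inequality for sequences gives $\sum e^{2\nu n}\|Z(n)\|^2\le C\sum e^{2\nu n}\|F_n\|^2$. Applying \eqref{LY} on each $[n,n+1]$ gives the stated bound. Finally, $\varphi$ is recovered from its initial value by integrating $\varphi_t$. The relation $q=\Delta\hat\varphi-w$ persists because both sides solve the same equation.
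\end{proof}

\subsection{Proof of Theorem \ref{Tsmooth}}
We translate $x_0$ to the origin and apply \eqref{scale}. For small $\rho_0$, we may then assume that $b=1$, $c\le1$, and $B_8\subset\Omega$. The inequalities
\begin{equation}\label{dil}
|g|_6\le C|\nabla g|_2,\qquad|\nabla^2g|_2+|\nabla g|_6\le C|\Delta g|_2,\qquad|g|_\infty^2\le C|\nabla g|_2|\Delta g|_2\qquad(g\in\HH^2)
\end{equation}
are invariant under dilation. Hence no constant below depends on $\rho$, $c$, or the small time $T\le1$. Take a profile from Proposition \ref{Pprof}, with $U>0$ for the last claim of the theorem.

\step{Weighted norms.} For $j=1,\dots,4$, fix $\chi_j\in C_c^\infty(B_{j+1})$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_j$. Let $\beta=\frac32-2\nu\in(1,\frac32)$ and
\begin{gather*}
D^\alpha=(\ell\chi_4)^{|\alpha|}\partial^\alpha,\qquad[f]=\sum_{|\alpha|\le m}|D^\alpha f|_2,\qquad\|f\|_{\mathbb F}^2=\int_0^T\ell^{2\beta}[f]^2\,dt,\\
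\|\varphi\|_{\mathbb E}=\|\nabla^2\varphi_t\|_{\mathbb F}+\sup_{t<T}\big(\ell^\beta[\nabla\varphi_t]+\ell^{\beta-1}[\nabla^2\varphi]\big).
\end{gather*}
The operators $D^\alpha$ obey the Leibniz rule. For $g\in\HH^2$ with finite norms and $|\alpha|\le m$, we get from \eqref{dil}
\[
|D^\alpha g|_\infty+|D^\alpha\nabla g|_3\le C[\nabla g]^{1/2}[\nabla^2g]^{1/2},\qquad|D^\alpha\nabla g|_6\le C[\nabla^2g].
\]
Consequently $[Q(\varphi,\tilde\varphi)]\le C[\nabla\varphi_t]^{1/2}[\nabla^2\varphi_t]^{1/2}[\nabla^2\tilde\varphi]$ for functions vanishing on $\partial\Omega$. Since $\beta<\frac32$, the powers $\ell^{4-4\beta}$ and $\ell^{-4\beta/3}$ are integrable in time. H\"older's inequality gives
\begin{equation}\label{Qest}
\|Q(\varphi,\tilde\varphi)\|_{\mathbb F}\le CT^{\nu}\|\varphi\|_{\mathbb E}\|\tilde\varphi\|_{\mathbb E},\qquad\int_0^T|\varphi_t|_\infty\,dt\le C\|\varphi\|_{\mathbb E}.
\end{equation}

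\step{Approximate solution.} Let $\phi^0=\chi_1\bar\phi+(1-\chi_1)c^2t$. Its residual $f^0=\phi^0_{tt}-\Delta\phi^0_t-Q(\phi^0,\phi^0)$ is supported in $1\le|x|\le2$ and has bounded spatial derivatives. So $\|f^0\|_{\mathbb F}\le C\sqrt T$. Let $\mathcal L$ be the operator in \eqref{linprof} with $\bar\phi$ replaced by $\phi^0$.

\step{Inner and outer solutions.} Given $f\in\mathbb F$, let $\varphi^i$ solve $\bar{\mathcal L}\varphi^i=\chi_2f$ as in Proposition \ref{Pinv}. Note that $e^{\nu\tau}=T^\nu\ell^{\beta-3/2}$. Changing variables, we find that $\|\varphi^i\|_{\mathbb E}\le C\|f\|_{\mathbb F}$, even with the norms taken over $\R^3$ and $\chi_4$ replaced by $1$. The rescaled initial value has norm at most $CT^\nu\|f\|_{\mathbb F}$ in $\mathcal F$. For small $T$, the initial data of $\varphi^i$ are supported in $B_1$.

Let $\varphi^o$ solve $\varphi^o_{tt}-\Delta\varphi^o_t=(1-\chi_2)f$ in $\Omega$, with zero initial and boundary values. We claim that $\|\varphi^o\|_{\mathbb E}\le C\|f\|_{\mathbb F}$. Apply the inequality
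\[
\frac d{dt}|\nabla g|_2^2+|\Delta g|_2^2\le|g_t-\Delta g|_2^2
\]
to $g=\chi_4^j\partial^\alpha\varphi^o_t$, where $|\alpha|=j\le m$, and multiply by the decreasing weight $\ell^{2\beta+2j}$. For $j\ge1$, the commutator terms are supported in $B_5$ and bounded by
\[
C\big(\chi_4^{j-1}|\nabla^{j+1}\varphi^o_t|+\chi_4^{(j-2)_+}|\nabla^j\varphi^o_t|\big).
\]
They are controlled by the estimates for smaller $j$ and by \eqref{dil}. Induction bounds the first two terms of the $\mathbb E$ norm. The third follows from
\[
[\nabla^2\varphi^o](t)\le\int_0^t[\nabla^2\varphi^o_t]\,dt'\le C\ell^{1-\beta}\|\nabla^2\varphi^o_t\|_{\mathbb F},
\]
where we use $\beta>1$.

\step{Gluing.} Define $\mathcal Pf=\chi_3\varphi^i+(1-\chi_1)\varphi^o$. Let $\varphi$ be either $\varphi^i$ or $\varphi^o$. On the shell $\Sigma=\{1\le|x|\le4\}$, the Sobolev inequality gives $[\varphi_t]+[\nabla\varphi_t]\le C\ell^{-\beta}\|f\|_{\mathbb F}$. Since $\varphi(0)=0$ on $\Sigma$ and $\beta<2$, integration in time gives $[\varphi]+[\nabla\varphi]\le C\|f\|_{\mathbb F}$ there. It follows that $\|\mathcal Pf\|_{\mathbb E}\le C\|f\|_{\mathbb F}$.

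Because $\chi_3\chi_2+(1-\chi_1)(1-\chi_2)=1$, the error $\mathcal Kf=\mathcal L\mathcal Pf-f$ vanishes in $B_1$ and equals $-c^2\Delta\varphi^o$ outside $B_4$. On $\Sigma$ it is a combination of $\varphi$, $\nabla\varphi$, $\nabla^2\varphi$, $\varphi_t$, and $\nabla\varphi_t$, whose coefficients have bounded spatial derivatives. Thus $[\mathcal Kf]\le C\ell^{-\beta}\|f\|_{\mathbb F}$, and
\[
\|\mathcal Kf\|_{\mathbb F}\le C\sqrt T\,\|f\|_{\mathbb F}.
\]
The function $\phi=\phi^0+\mathcal Pf$ solves \eqref{phi} if
\[
f=-f^0-\mathcal Kf+Q(\mathcal Pf,\mathcal Pf).
\]
By \eqref{Qest}, the right-hand side is a contraction of the unit ball of $\mathbb F$ for small $T$. Fix such a $T$.

\step{Properties of the solution.} The function $\psi=(\phi-c^2t)/a$ solves \eqref{P} on $[0,T)$. By \eqref{Qest}, $\mathcal Pf$ is bounded. Therefore $a\psi(0,t)=-\kappa\log(T-t)+O(1)$ and $T^*=T$. The data belong to $C_c^\infty(B_2)$ and are bounded in $C^2$, uniformly in $\rho$ and $c$. Moreover,
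\[
c^2(1+k\psi_1)=T^{-1}\big(\chi_1(x)\,U(x/\sqrt T)+w(x/\sqrt T,0)\big)+(1-\chi_1(x))c^2 .
\]
Here $w(\cdot,0)$ is supported in a fixed ball and is $O(T^\nu)$. If $U>0$ and $T$ was chosen small enough, the right-hand side is positive.

Undoing \eqref{scale}, and using $L^{6/5}\hookrightarrow H^{-1}$, we obtain
\[
b^{-1}|\nabla\psi_0|_2+b^{-2}|\psi_1|_{H^{-1}}\le C\rho^{1/2},\qquad b^{-1}|\Delta\psi_0|_2+b^{-2}|\psi_1|_2\le C\rho^{-1/2}.
\]
Interpolation gives the Sobolev bounds, and \eqref{int} with \eqref{Rbound} gives $\mathcal R\le C$.\qed

\section{Conclusion}
Global existence and exponential decay for the Blackstock equation hold under the single condition \eqref{small}, which is uniform in $b$ and $c$. In three dimensions, the Sobolev exponent $3/2$ is the exact threshold for every $k\ne0$. For $|B/A|>2$, the size of the bound in \eqref{small} is optimal up to a constant.

Some questions are not settled here. For $0<|B/A|\le2$, our blow-up data lie in the class where the problem is locally well posed, but we have not shown that they can be smooth. We obtain blow-up from non-degenerate data only for $B/A=-4$. In particular, we do not decide whether large data with $1+k\psi_1>0$ can blow up for the value $B/A=5$ of water.

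\begin{thebibliography}{99}
\bibitem{Bl} D.~T. Blackstock, \emph{Approximate equations governing finite-amplitude sound in thermoviscous fluids}, Technical report, General Dynamics, 1963.
\bibitem{BW} T.~Boudjeriou and M.~Winkler, \emph{Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data}, arXiv:2609.02795.
\bibitem{BL} J.~Bourgain and D.~Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015).
\bibitem{CRS} C.~Collot, P.~Rapha\"el, and J.~Szeftel, \emph{On the stability of type I blow up for the energy super critical heat equation}, Mem. Amer. Math. Soc. 260 (2019).
\bibitem{Da} R.~Danchin, \emph{Global existence in critical spaces for compressible Navier--Stokes equations}, Invent. Math. 141 (2000).
\bibitem{FT} A.~Friedman and J.~I. Tello, \emph{Stability of solutions of chemotaxis equations in reinforced random walks}, J. Math. Anal. Appl. 272 (2002).
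\bibitem{FNW} M.~Fritz, V.~Nikoli\'c, and B.~Wohlmuth, \emph{Well-posedness and numerical treatment of the Blackstock equation in nonlinear acoustics}, Math. Models Methods Appl. Sci. 28 (2018); arXiv:1806.05227.
\bibitem{Hao} C.~Hao, \emph{Global well-posedness for a multidimensional chemotaxis model in critical Besov spaces}, Z. Angew. Math. Phys. 63 (2012).
\bibitem{KL} B.~Kaltenbacher and I.~Lasiecka, \emph{Global existence and exponential decay rates for the Westervelt equation}, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).
\bibitem{LS} H.~A. Levine and B.~D. Sleeman, \emph{A system of reaction diffusion equations arising in the theory of reinforced random walks}, SIAM J. Appl. Math. 57 (1997).
\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math. 196 (2022).
\bibitem{MW} S.~Meyer and M.~Wilke, \emph{Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces}, Evol. Equ. Control Theory 2 (2013); arXiv:1209.1456.
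\bibitem{MU} K.~Mizohata and S.~Ukai, \emph{The global existence of small amplitude solutions to the nonlinear acoustic wave equation}, J. Math. Kyoto Univ. 33 (1993).
\bibitem{NY} Y.~Nie and J.~Yuan, \emph{Well-posedness and ill-posedness of a multidimensional chemotaxis system in the critical Besov spaces}, Nonlinear Anal. 196 (2020).
\bibitem{NS} V.~Nikoli\'c and B.~Said-Houari, \emph{Time-weighted estimates for the Blackstock equation in nonlinear ultrasonics}, J. Evol. Equ. 23 (2023); arXiv:2210.08341.
\end{thebibliography}
\end{document}
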